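# Fundamental limits of over-the-air optimization: A short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that stochastic gradients of a convex function on $\mathbb R^d$ must be sent over an additive Gaussian noise channel. Jha, Mayekar and Tyagi showed that every protocol is then slower than the classic rate by a factor of order $\sqrt{d/\min\{d,\log(1+\mathtt{SNR})\}}$. Their proof rests on an imported strong data processing inequality. We prove the theorem using only the basic rules for mutual information, the Gaussian capacity formula and Fano's inequality. Our oracle adds the unknown sign vector to $m-1$ independent decoys, so by symmetry at most a $1/m$ share of the transmitted information concerns the unknown vector. The same oracle gives their lower bound for analog codes. We also give a short proof of their upper bound for amplitude shift keying, in a form that matches the lower bound up to a constant factor.

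## 1 Introduction

In federated learning over a wireless link, the optimizer sees gradients only after they have crossed a noisy channel. Jha, Mayekar and Tyagi [1] asked how much this must slow down convex optimization. Their main theorem is a lower bound for all codes: with $N$ channel uses, the classic error $DB/\sqrt N$ grows by a factor of order $\sqrt{d/\min\{d,\log(1+\mathtt{SNR})\}}$. They also showed that analog codes lose a factor $\sqrt{d(1+1/\mathtt{SNR})}$, and that amplitude shift keying (ASK) nearly attains the general bound.

The difficulty in the lower bound is that two losses must be multiplied. If the signal in a stochastic gradient has relative size $\delta$, then a channel of capacity $C$ should reveal only about $\delta^2C$ bits about the function. Ordinary data processing gives only the minimum of $\delta^2d$ and $C$.

We obtain the product by choosing the oracle differently. To get $\delta\approx1/\sqrt m$, the oracle adds the unknown vector to $m-1$ fresh copies drawn from the same distribution and normalizes the sum. The $m$ summands are independent, so together they receive at most $C$ bits. They are also interchangeable, so each receives at most $C/m$ bits. Section 4.1 contains the whole proof. It holds for every $N$, allows public randomness, and has an explicit constant.

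Earlier proofs obtain the product from a contraction inequality for a prescribed noise model. The proof in [1] combines the Assouad-type reduction of Acharya, Canonne, Mayekar and Tyagi [2] with the information bound of Acharya, Canonne, Sun and Tyagi [3], and Jha [4] extends it to multiple access channels. Barnes and Özgür [5] bound Fisher information by mutual information for sub-Gaussian scores and then apply the van Trees inequality. Kim [6] uses that route for bit-constrained optimization, and proves its one-sample Gaussian step from the Donsker–Varadhan formula. For the Bernoulli oracle of [1], one could also combine Fano's inequality with Mrs. Gerber's lemma [7]. We need no Fisher information, change of measure or tensorization theorem.

Several ingredients of our argument are known.

- The reduction to guessing a vertex of the cube is due to Agarwal, Bartlett, Ravikumar and Wainwright [8].
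- The symmetry step is the single-summand case of the inequality of Kamath and Nair [9] for sums of i.i.d. variables, which parallels the maximal correlation theorem of Dembo, Kagan and Shepp [10]. Similar averaging underlies direct-sum arguments such as [11]. Our contribution is to build the oracle so that this one-line case suffices.
- Using Gaussian oracle noise against analog codes is an idea of [1].
- Our ASK scheme keeps the gain-shape design of [1]. It replaces their quantizer by signs of Gaussian projections, an estimator familiar from one-bit compressed sensing [12].

Section 2 fixes the model and Section 3 states the results. The proofs are in Section 4, and Section 5 discusses their scope.

## 2 Problem formulation and preliminaries

The model is that of [1]. Logarithms and information quantities are in base 2, and $\operatorname{sign}(0)=1$.

### 2.1 Functions and gradient oracles

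Let $\mathcal X\subset\mathbb R^d$ be a closed convex set of Euclidean diameter at most $D$. A convex function $f:\mathcal X\to\mathbb R$ is accessed through an oracle $O$. It answers a query $x$, using fresh randomness, with a vector $\hat g$ satisfying
$$\mathbb E[\hat g\mid x]\in\partial f(x),\qquad \mathbb E[\|\hat g\|^2\mid x]\le B^2. \tag{1}$$
Let $\mathcal O$ be the class of such pairs $(f,O)$. By (1), every point of $\mathcal X$ is within $DB$ of optimal.

### 2.2 Codes and Gaussian channel

A code of length $\ell$ maps the $t$th answer to a codeword $C_t=\varphi(\hat g_t,U_t)\in\mathbb R^\ell$, where $U_t$ is public randomness. It must satisfy $\mathbb E\|C_t\|^2\le\ell P$ for every pair in $\mathcal O$. The algorithm receives
$$Y_t=C_t+Z_t,$$
where the $Z_t\sim\mathcal N(0,\sigma^2\mathbf I_\ell)$ are independent noise vectors. Put $\mathtt{SNR}=P/\sigma^2$.

Let $U$ collect all the $U_t$ and the algorithm's own coins. It is independent of the oracle and channel noise. Our lower bounds hold whether the $U_t$ are fresh or reused.

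### 2.3 Over-the-air optimization

A protocol with $N$ channel uses consists of a code of some length $\ell$ and an algorithm making $T$ adaptive queries, with $T\ell\le N$. Its output $\hat x\in\mathcal X$ is a function of $(Y^T,U)$. The minimax error is
$$\mathcal E^*(N)=\sup_{\mathcal X}\ \inf_{\text{protocols}}\ \sup_{(f,O)\in\mathcal O}\Big(\mathbb E f(\hat x)-\min_{\mathcal X}f\Big).$$

### 2.4 Special coding schemes

A code is *analog* if $C_t=\mathbf A_t\hat g_t$ for an $\ell\times d$ matrix $\mathbf A_t$ determined by $U$. Restricting the infimum to analog codes defines $\mathcal E^*_{analog}(N)$. A $k$-bit *ASK symbol* is one of $2^k$ equally spaced points running from $-\sqrt P$ to $\sqrt P$.

### 2.5 Standard facts

Besides the chain rule and ordinary data processing, the lower bounds use four textbook facts [13]. We also apply them conditionally on $U$.

**(F1)** If $A_1,\dots,A_n$ are independent, then $\sum_jI(A_j\wedge Y)\le I(A^n\wedge Y)$. Indeed, the $j$th term of the chain rule equals $I(A_j\wedge Y,A^{j-1})\ge I(A_j\wedge Y)$.

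**(F2)** If $Y_1,\dots,Y_T$ are independent given $V$, then $I(V\wedge Y^T)\le\sum_tI(V\wedge Y_t)$. Indeed, the $t$th term of the chain rule is at most $I(V,Y^{t-1}\wedge Y_t)=I(V\wedge Y_t)$.

**(F3)** *Gaussian capacity.* If $Z\sim\mathcal N(0,s^2\mathbf I_n)$ is independent of $X$ and $\mathbb E\|X\|^2\le nq$, then $I(X\wedge X+Z)\le\frac n2\log(1+q/s^2)$.

**(F4)** *Fano's inequality.* If a bit $b$ is guessed from $Y$ with error probability $p$, then $H(b\mid Y)\le h(p)$, where $h$ is the binary entropy function.

## 3 Main results

Throughout, let
$$\rho=\min\{d,\log(1+\mathtt{SNR})\}.$$

### 3.1 Lower bound for over-the-air optimization

The second assertion below is the main theorem of [1], Theorem 3.1 there, with $c=1/57$.

**Theorem 3.1.** *For every $N\ge1$,*
$$\mathcal E^*(N)\ge\frac{DB}{40}\min\Big\{1,\sqrt{\frac d{N\rho}}\Big\}.$$
*In particular, if $N\ge d/\log(1+\mathtt{SNR})$, then*
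$$\mathcal E^*(N)\ge\frac{DB}{57\sqrt N}\sqrt{\frac d{\min\{d,\frac12\log(1+\mathtt{SNR})\}}}.$$

### 3.2 Performance and limitations of analog schemes

The next two statements are Theorems 3.2 and 3.4 of [1]. The proof of the first is unchanged and is included for completeness. The second needs one extra observation about the proof of Theorem 3.1.

**Theorem 3.2.** *For every $N\ge1$,*
$$\mathcal E^*_{analog}(N)\le\frac{\sqrt2\,DB}{\sqrt N}\sqrt{d+\frac d{\mathtt{SNR}}}.$$

**Theorem 3.3.** *If $N\ge d(1+1/\mathtt{SNR})$, then*
$$\mathcal E^*_{analog}(N)\ge\frac{DB}{57\sqrt N}\sqrt{d+\frac d{\mathtt{SNR}}}.$$

### 3.3 Optimality of ASK

As in [1], each query uses one ASK symbol for the direction of the gradient and one analog symbol for its norm.

**Theorem 3.4.** *Let $\mathtt{SNR}\ge4$, $N\ge2$ and $k=\lfloor\log(1+\frac12\sqrt{\mathtt{SNR}})\rfloor$. There is such a protocol, with $k$-bit ASK symbols, whose worst-case error is at most*
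$$DB\sqrt{\frac5{4\lfloor N/2\rfloor}\Big(1+\frac1{\mathtt{SNR}}\Big)\Big(1+\frac{\pi d}{2k}\Big)}. \tag{2}$$

Part (a) of the corollary is Theorem 3.7 of [1], without its restriction on $\ln^*d$. Part (b) shows that Theorem 3.1 is tight for all parameters.

**Corollary 3.5.**

*(a) If $r=\log\big(1+\sqrt{4\,\mathtt{SNR}/\ln N}\big)\ge6$, then*
$$\mathcal E^*(N)\le\frac{2DB}{\sqrt N}\sqrt{\frac d{\min\{d,r/48\}}}.$$

*(b) For all $N$, $d$ and $\mathtt{SNR}$, we have $\mathcal E^*(N)\le7DB\min\{1,\sqrt{d/(N\rho)}\}$.*

## 4 Proofs

The lower bounds come first and do not depend on the later subsections.

### 4.1 Proof of Theorem 3.1

**An oracle with decoys.** Set
$$m=\lceil N\rho/d\rceil,\qquad a=\frac D{2\sqrt d},\qquad\gamma=\frac B{\sqrt{2md}}.$$
On $\mathcal X=[-a,a]^d$, consider the functions $f_v(x)=-\gamma\langle v,x\rangle$ for $v\in\{-1,1\}^d$. The oracle for $f_v$ ignores the query and answers
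$$\hat g_t=-\gamma\,(v+W_{t,2}+\dots+W_{t,m}+G_t).$$
Here the decoys $W_{t,j}$ are uniform on $\{-1,1\}^d$, $G_t\sim\mathcal N(0,m\mathbf I_d)$, and all these vectors are independent. The answer has mean $-\gamma v=\nabla f_v$ and second moment $\gamma^2\cdot2md=B^2$, so (1) holds.

Fix a protocol, and draw the index $V$ uniformly from $\{-1,1\}^d$, independently of all other randomness. Write
$$W_{t,1}=V,\qquad W_t=(W_{t,1},\dots,W_{t,m}),\qquad S_t=\sum_{j=1}^mW_{t,j}.$$

**Bounding the mutual information.** On its way to $Y_t$, the sum $S_t$ crosses two Gaussian channels. The first, $S_t\mapsto S_t+G_t$, has dimension $d$ and signal-to-noise ratio 1. The second is $C_t\mapsto Y_t$. Data processing and (F3) give
$$I(W_t\wedge Y_t\mid U)\le\min\{I(S_t\wedge S_t+G_t),\,I(C_t\wedge Y_t)\}\le\min\Big\{\frac d2,\frac\ell2\log(1+\mathtt{SNR})\Big\}\le\frac{\ell\rho}2. \tag{3}$$

For fixed $t$, the vectors $W_{t,1},\dots,W_{t,m}$ are i.i.d. and affect $Y_t$ only through their sum. So the law of $(W_{t,j},Y_t,U)$ is the same for every $j$, and (F1) gives
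$$m\,I(V\wedge Y_t\mid U)=\sum_{j=1}^mI(W_{t,j}\wedge Y_t\mid U)\le I(W_t\wedge Y_t\mid U). \tag{4}$$

The outputs $Y_1,\dots,Y_T$ are independent given $(V,U)$. By (F2), (3) and (4),
$$I(V\wedge Y^T\mid U)\le\frac{T\ell\rho}{2m}\le\frac{N\rho}{2m}\le\frac d2. \tag{5}$$

**From information to error.** Let $p_i$ be the probability that $\operatorname{sign}\hat x(i)\ne V(i)$, and let $p$ be the average of the $p_i$. By (5), (F4) and the concavity of $h$,
$$\frac d2\le H(V\mid Y^T,U)\le\sum_ih(p_i)\le d\,h(p).$$
Since $h(1/10)<1/2$, this forces $p>1/10$.

Now $f_V(\hat x)-\min f_V=\gamma\sum_i\big(a-V(i)\hat x(i)\big)$. Every term of the sum is nonnegative, and a wrong sign makes it at least $a$. Therefore
$$\mathbb E\big[f_V(\hat x)-\min f_V\big]\ge\frac{\gamma ad}{10}=\frac{DB}{20\sqrt{2m}}. \tag{6}$$
Some $v$ has error at least this average, and $m\le2\max\{1,N\rho/d\}$. This proves the first assertion.

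For the second, the hypothesis gives $N\rho\ge d$. It remains to note that $\rho\le2\min\{d,\frac12\log(1+\mathtt{SNR})\}$ and $40\sqrt2<57$. ∎

**Remark 1 (Bounded oracles).** The proof in [1] uses a Bernoulli oracle with $\|\hat g_t\|=B$, which is more than the theorem requires. The symmetry argument covers that oracle too.

Put $\kappa=\min\{d,\frac12\log(1+\mathtt{SNR})\}$, and let $m$ be the least odd integer with $m\ge2N\kappa/d$. Answer with the coordinatewise majority $\hat g_t=-(B/\sqrt d)\operatorname{sign}(S_t)$. Given $V=v$, its mean is $-\gamma v$, where now
$$\gamma=\frac B{\sqrt d}\binom{m-1}{(m-1)/2}2^{-(m-1)}\ge\frac B{\sqrt{2md}}.$$
Since $H(\hat g_t)\le d$, inequality (3) holds with $\ell\kappa$ on the right. Inequality (4) is unchanged, so the bounds $d/2$ in (5) and $DB/(20\sqrt{2m})$ in (6) still hold. When $N\ge d/\log(1+\mathtt{SNR})$ we have $m\le6N\kappa/d$, which gives the second assertion with $70$ in place of $57$.

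### 4.2 Proof of Theorem 3.3

Use the oracle of Section 4.1, with $\rho$ replaced by $\rho'=\min\{1,\log(1+\mathtt{SNR})\}$ in the choice of $m$.

Condition on $U$. Let the rows of $\Pi$ be an orthonormal basis of the row space of $\mathbf A_t$, and let $n\le\ell$ be their number. Since $\mathbf A_t=\mathbf A_t\Pi^\top\Pi$, the codeword is a function of $\Pi S_t+\Pi G_t$. Here $\mathbb E\|\Pi S_t\|^2=mn$ and $\Pi G_t\sim\mathcal N(0,m\mathbf I_n)$, so (F3) gives $I(W_t\wedge Y_t\mid U)\le\ell/2$.

Thus (3) holds with $\rho'$ in place of $\rho$. The rest of Section 4.1 then yields
$$\mathcal E^*_{analog}(N)\ge\frac{DB}{40}\min\Big\{1,\sqrt{\frac d{N\rho'}}\Big\}.$$

With $w=1/(1+\mathtt{SNR})$, we have $1-w\le\rho'\le2(1-w)$. This is clear for $w\le\frac12$. For $\frac12\le w\le1$, it says that the convex function $-\log w$ lies above $1-w$ and below its chord. As $1/(1-w)=1+1/\mathtt{SNR}$, the left inequality gives $N\rho'\ge d$, and the right one gives the stated bound. ∎

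### 4.3 A general convergence bound

The upper bounds use the standard analysis of projected stochastic subgradient descent.

**Lemma 4.1.** *Suppose that at each query $x_t$ the algorithm obtains a vector $\psi_t$ whose conditional mean given the past lies in $\partial f(x_t)$, and that $\mathbb E\|\psi_t\|^2\le\alpha^2$. Then $T$ queries suffice for error $D\alpha/\sqrt T$.*

*Proof.* Let $x_{t+1}$ be the projection of $x_t-\eta\psi_t$ onto $\mathcal X$. For every $x\in\mathcal X$,
$$\|x_{t+1}-x\|^2\le\|x_t-x\|^2-2\eta\langle\psi_t,x_t-x\rangle+\eta^2\|\psi_t\|^2.$$
Taking expectations and summing gives
$$\sum_{t=1}^T\mathbb E[f(x_t)-f(x)]\le\frac{D^2}{2\eta}+\frac{\eta T\alpha^2}2.$$
Take $\eta=D/(\alpha\sqrt T)$ and output the average of $x_1,\dots,x_T$. ∎

### 4.4 Proof of Theorem 3.2

For $N<d$, the trivial bound $DB$ suffices. Otherwise use scaled transmission [1, 14]: send $(\sqrt{Pd}/B)\hat g_t$ in $d$ channel uses, and divide the output by the same factor. The result is unbiased and has second moment at most $B^2(1+1/\mathtt{SNR})$. Apply Lemma 4.1 with $T=\lfloor N/d\rfloor\ge N/(2d)$. ∎

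### 4.5 Proof of Theorem 3.4

Condition on one answer $\hat g$, and write $\hat g=\|\hat g\|u$ for a unit vector $u$. If $\hat g=0$, take any fixed $u$.

**Sending the shape.** Draw fresh public vectors $H_1,\dots,H_k\sim\mathcal N(0,\mathbf I_d)$. Send the bits $b_j=\operatorname{sign}\langle H_j,u\rangle$ as one ASK symbol, under any fixed labeling. Let $\hat b$ be the label of the symbol nearest to the channel output.

Adjacent symbols are $2\sqrt P/(2^k-1)\ge4\sigma$ apart. Hence $\hat b\ne b$ with probability at most $\mathbb P(|\mathcal N(0,1)|\ge2)<0.05$.

The vector $b$ is uniform whatever $u$ is. Consequently
$$\lambda=\frac1k\sum_j\mathbb E[b_j\hat b_j]\ge0.9$$
is a known constant that does not depend on $u$. Decoding errors can therefore be corrected in the mean by rescaling. With $\mu=\sqrt{2/\pi}$, put
$$\hat u=\frac1{k\lambda\mu}\sum_j\hat b_jH_j.$$

Decompose $H_j=b_jR_ju+H_j^\perp$, where $R_j=|\langle H_j,u\rangle|$ and $H_j^\perp\perp u$. The variables $R_j$ and $H_j^\perp$ are mutually independent and independent of $(b,\hat b)$. Also $\mathbb ER_j=\mu$, $\mathbb ER_j^2=1$ and $\mathbb EH_j^\perp=0$. It follows that $\mathbb E\hat u=u$ and
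$$\mathbb E\Big\|\sum_j\hat b_jH_j\Big\|^2\le\mathbb E\Big(\sum_jR_j\Big)^2+k(d-1)\le k^2\mu^2+kd.$$
Since $\lambda^{-2}\le5/4$, we obtain $\mathbb E\|\hat u\|^2\le\frac54\big(1+\frac{\pi d}{2k}\big)$.

**Sending the gain.** In a second channel use, send $\sqrt P\|\hat g\|/B$, and multiply the output by $B/\sqrt P$. The result $\hat n$ has mean $\|\hat g\|$ and second moment $\|\hat g\|^2+B^2/\mathtt{SNR}$, and it is independent of $\hat u$.

**Analysis.** Now average over $\hat g$. Each of the two channel uses has average power at most $P$. The product $\psi=\hat n\hat u$ satisfies $\mathbb E[\psi\mid\hat g]=\hat g$ and
$$\mathbb E\|\psi\|^2\le\frac54B^2\Big(1+\frac1{\mathtt{SNR}}\Big)\Big(1+\frac{\pi d}{2k}\Big).$$
Lemma 4.1 with $T=\lfloor N/2\rfloor$ gives (2). ∎

### 4.6 Proof of Corollary 3.5

(a) Put $K=\max\{1,48d/r\}$, so that the claimed bound is $2DB\sqrt{K/N}$. For $N\le4$, the trivial bound $DB$ suffices.

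For $N\ge5$, we have $\lfloor N/2\rfloor\ge2N/5$ and
$$6\le r\le\log(1+2\sqrt{\mathtt{SNR}})<k+3.$$
Hence $\mathtt{SNR}>900$ and $k\ge r/2$, which gives $\pi d/(2k)\le\pi K/48$. The quantity under the root in (2) is then at most $\frac{25}{8N}\cdot1.01\cdot1.07K<4K/N$.

(b) By the trivial bound, we may assume $N\rho>d$, and so $N\ge2$.

If $\mathtt{SNR}<4$, then $\rho\le\mathtt{SNR}\cdot\log e$ gives $1+1/\mathtt{SNR}\le8/\rho$, and Theorem 3.2 applies.

If $\mathtt{SNR}\ge4$, then $1+\sqrt{\mathtt{SNR}}<2^{k+2}$ and $k\ge1$, so $\log(1+\mathtt{SNR})\le2k+4\le6k$. Using $\lfloor N/2\rfloor\ge N/3$, the quantity under the root in (2) is at most
$$\frac{75}{16}(1+3\pi)\frac d{N\rho}<\frac{49d}{N\rho}.$$
This completes the proof. ∎

## 5 Concluding remarks

Both lower bounds of [1] follow from one oracle and the symmetry step (4). The channel enters only through the capacity bound (3), so the same proof applies to any memoryless channel of finite capacity, including a noiseless link carrying a fixed number of bits.

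The argument uses the fact that the encoder does not see earlier channel outputs, as in the model of [1]. The heavier tools of [2, 3, 5] also handle encoders that adapt to those outputs, and we make no claim about that larger model.

On the achievability side, rescaling by $\lambda$ replaces a union bound over all transmissions, which is why $\ln N$ disappears from the rate. The price is $kd$ shared Gaussian variables per query, where [1] uses a structured Hadamard rotation.
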